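\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Single layer potentials of totally irregular measures]
{A short proof of the unboundedness of gradients of single layer potentials for totally irregular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

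\begin{document}

\begin{abstract}
Let $\mu$ be a non-zero measure in $\R^{n+1}$ with positive and finite upper $n$-density and zero lower $n$-density almost everywhere. Conde-Alonso, Mourgoglou and Tolsa proved that, for a divergence form elliptic operator with H\"older coefficients, the gradient of the single layer potential is unbounded in $L^2(\mu)$. We give a short proof. Its main step applies Brouwer's fixed point theorem to an antisymmetric matrix. It needs no dyadic lattice, no orthogonality between scales and no non-linear minimization. The theorem of Eiderman, Nazarov and Volberg for the $n$-dimensional Riesz transform is not used, and follows as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a direct and elementary proof of the main theorem of Conde-Alonso, Mourgoglou and Tolsa \cite{CMT}. For a Borel measure $\mu$ in $\R^{n+1}$, write
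$$\Theta^{n,*}(x,\mu)=\limsup_{r\to0}\frac{\mu(B(x,r))}{(2r)^n},\qquad
\Theta^{n}_*(x,\mu)=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^n}.$$
We call $\mu\neq0$ \emph{totally irregular} if $0<\Theta^{n,*}(x,\mu)<\infty$ and $\Theta^n_*(x,\mu)=0$ for $\mu$-a.e.\ $x$. By the work of Eiderman, Nazarov and Volberg \cite{ENV}, the Riesz transform, with kernel $(x-y)/|x-y|^{n+1}$, is unbounded in $L^2(\mu)$ for every such measure. Nazarov, Tolsa and Volberg \cite{NToV} used this fact to prove that a set $E$ with $\HH^n(E)<\infty$ is $n$-rectifiable whenever the Riesz transform is bounded in $L^2(\HH^n|_E)$. The theorem of \cite{CMT} has the same role for variable coefficients in the work of Prat, Puliatti and Tolsa \cite{PPT}.

To state it, let $A$ be a real, possibly non-symmetric, $(n+1)\times(n+1)$ matrix function. Suppose that, for some $\Lambda,C_h,\alpha>0$ and all $x,y,\xi,\eta\in\R^{n+1}$,
\begin{gather}
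\Lambda^{-1}|\xi|^2\leq A(x)\xi\cdot\xi,\qquad A(x)\xi\cdot\eta\leq\Lambda|\xi||\eta|,\label{eqell}\\
|A(x)-A(y)|\leq C_h|x-y|^\alpha.\label{eqhol}
\end{gather}
Weak solutions in $W^{1,2}_{\rm loc}$ of $L_Au:=-\dv(A\nabla u)=0$ are called $L_A$-harmonic. Let $\EE(x,y)$ be the fundamental solution of $L_A$, and let $K(x,y)=\nabla_1\EE(x,y)$ be its gradient in $x$. Put
$$T_\mu f(x)=\int K(x,y)f(y)\,d\mu(y),\qquad
T_{\mu,\ve}f(x)=\int_{|x-y|>\ve}K(x,y)f(y)\,d\mu(y),$$
where in the first formula $x\notin\supp(f\mu)$. Boundedness of $T_\mu$ in $L^2(\mu)$ means that the norms of the operators $T_{\mu,\ve}$ in $L^2(\mu)$ have a bound independent of $\ve$.

\begin{ltheorem}[\cite{CMT}]\label{teoA}
If $A$ satisfies \eqref{eqell} and \eqref{eqhol}, and $\mu$ is a totally irregular measure in $\R^{n+1}$, then $T_\mu$ is not bounded in $L^2(\mu)$.
\end{ltheorem}

The proofs in \cite{ENV} and \cite{CMT} add up contributions from many generations of cells. They use, respectively, almost orthogonality and a martingale on the David--Mattila lattice. To bound one contribution from below, they smooth the measure, minimize a cubic functional, extend a non-linear inequality by the maximum principle, and integrate it against a vector field built from a cover by balls of high density. Bailey, Morris and Reguera \cite{BMR} carried this scheme over to Schr\"odinger operators. A second proof of Theorem \ref{teoA}, valid for rougher coefficients, is due to Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT}. It deduces the result from \cite{ENV} through a comparison theorem, which rests on the deep work of D\k{a}browski and Tolsa characterizing the measures with bounded Riesz transform.

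Our argument uses only the three steps below.
\begin{enumerate}
\item Since the lower density vanishes, $\mu$ has a piece whose own field is small in mean on that piece.
\item For each direction $e$, one can remove a small proportion of the mass of this piece so that the $e$-component of the remaining field has a small \emph{upper} bound off the support. The mass to be removed is found by a five-line lemma on antisymmetric matrices (Lemma \ref{lemmatrix}).
\item These bounds, for the coordinate directions and their opposites, contradict the flux identity on a single ball of high density.
\end{enumerate}
The simplification comes from the second step. Asking only for a one-sided bound on one component makes the problem linear, and antisymmetry then controls the mass that is lost.

Several ingredients come from earlier work. The strategy of reweighting the measure and then applying the maximum principle is from \cite{ENV}. So are the use of the flux and, up to a small change, the choice of radii in Lemma \ref{lemiso}. The idea of applying the maximum principle to the transposed kernel, which is almost $-K$, is from \cite{CMT}. The first step is modelled on the treatment of weak limits by Mattila and Verdera \cite{MV}, and the third on the usual proof of Cotlar's inequality. The fixed point in Lemma \ref{lemmatrix} solves a variational inequality of the type considered by Hartman and Stampacchia \cite{HS}. A different variational inequality was recently used for Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}. To our knowledge, the second step is new.

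\subsection*{Notation}
Balls are closed unless we say otherwise; this does not change the densities. The radius of $B$ is $r(B)$, and $tB$ is the concentric ball of radius $t\,r(B)$. We write $\|\mu\|=\mu(\R^{n+1})$ and
$$\theta(x,r)=\frac{\mu(B(x,r))}{r^n},\quad
\langle g\rangle_D=\frac1{\mu(D)}\int_Dg\,d\mu,\quad
\osc_Dg=\sup_{x,x'\in D}|g(x)-g(x')|.$$
The relation $a\lesssim b$ means $a\leq Cb$, and a subscript indicates a further parameter on which $C$ depends. For Radon measures in $\R^{n+1}$ we use Vitali's covering theorem, the differentiation theorem, and the $L^2(\mu)$ bound, with a dimensional constant, for the centered maximal operator $Mg(x)=\sup_{r>0}\langle|g|\rangle_{B(x,r)}$. All three are in \cite[Chapter 2]{Ma}.

\section{Fundamental solutions and their gradients}

This section contains only standard local estimates, which are obvious when $A$ is the identity. We may assume that $\alpha<1$, and we set $\gamma=\alpha/2$ and $\Omega=\{|x|<10\}$. We quote three facts, which also apply to the transposed matrix $A^*$.

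\begin{itemize}
\item[(F1)] The function $\EE$ is continuous off the diagonal, $\EE(\cdot,y)$ is $L_A$-harmonic away from $y$, and $\EE(x,\cdot)$ is $L_{A^*}$-harmonic away from $x$. For $1\leq q<\frac{n+1}n$ and $y\in B(0,2)$, we have $\EE(\cdot,y)\in W^{1,q}(\Omega)$, $\|K(\cdot,y)\|_{L^q(\Omega)}\lesssim_q1$, and
\begin{equation}\label{eqflux}
\int A(x)K(x,y)\cdot\nabla\vphi(x)\,dx=\vphi(y)\quad\text{for all }\vphi\in C_c^\infty(\Omega).
\end{equation}

\item[(F2)] If $1<q\leq p<\infty$, $w\in W^{1,q}(\Omega)$ and $L_Aw=\dv F$ in $\Omega$, then
$$\|\nabla w\|_{L^p(B(0,5))}\lesssim_{p,q}\|\nabla w\|_{L^q(\Omega)}+\|F\|_{L^p(\Omega)}.$$

\item[(F3)] If $r=r(B)\leq1$, $w\in W^{1,2}(2B)$ and $L_Aw=\dv F$ with $F\in C^\alpha(2B)$, then $w$ is $C^1$ in the interior of $2B$, and
$$\sup_B|\nabla w|\lesssim r^{-n-1}\int_{2B}|\nabla w|\,dx+r^\alpha[F]_{C^\alpha(2B)}.$$
In particular, by Caccioppoli's inequality, $\sup_B|\nabla w|\lesssim r^{-1}\sup_{3B}|w|$ if $w$ is $L_A$-harmonic in $3B$.
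\end{itemize}

For $n\geq2$, (F1) is proved in \cite[Section 3]{HK}. Fact (F2) is the interior form of the $W^{1,p}$ estimate for continuous coefficients; see \cite{AQ}. Fact (F3) is Schauder's estimate \cite[Section 8.11]{GT}, combined with local boundedness \cite[Theorem 8.17]{GT} and the Sobolev--Poincar\'e inequality.

For $n=1$, (F1) holds for the Green function of $\Omega$; see \cite{DK}. This differs from $\EE(\cdot,y)$ by an $L_A$-harmonic function whose gradient is bounded in $L^1(\Omega)$, uniformly for $y\in B(0,1)$. By (F3), the two kernels differ by a bounded function on $B(0,1)\times B(0,1)$. We will work with finite measures on $B(0,1)$, for which such a difference does not affect $L^2$ boundedness. So in the plane we let $\EE$ stand for this Green function.

The next estimates are known; compare \cite{KS} and \cite{MMPT}. We prove them for completeness.

\begin{lemma}\label{lemker}
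For distinct $x,y\in B(0,1)$, the following hold.
\begin{itemize}
\item[(a)] $|K(x,y)|\lesssim|x-y|^{-n}$ and $|K(x,y)+K(y,x)|\lesssim|x-y|^{\gamma-n}$.
\item[(b)] The components of $K(x,\cdot)$ are $L_{A^*}$-harmonic near $y$, and $|\nabla_2K(x,y)|\lesssim|x-y|^{-n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) for $x,y\in B(0,2)$. Let $\Gamma_y$ be the fundamental solution, with pole at $0$, for the constant matrix $A(y)$. If $H$ is the symmetric part of $A(y)$, then
$$\nabla\Gamma_y(z)=-c_n(\det H)^{-1/2}\,(H^{-1}z\cdot z)^{-(n+1)/2}\,H^{-1}z.$$
This is odd and homogeneous of degree $-n$ in $z$, and
\begin{equation}\label{eqfrozen}
|\nabla\Gamma_y(z)-\nabla\Gamma_x(z)|\lesssim|x-y|^\alpha|z|^{-n}.
\end{equation}
The function $w=\EE(\cdot,y)-\Gamma_y(\cdot-y)$ solves $L_Aw=\dv F$ in $\Omega$, where
$$F=(A-A(y))\nabla\Gamma_y(\cdot-y).$$
Since $|F(z)|\lesssim|z-y|^{\alpha-n}$, we have $\|F\|_{L^p(\Omega)}\lesssim1$ for $p=\frac{n+1}{n-\gamma}$. Hence $\|\nabla w\|_{L^p(B(0,5))}\lesssim1$, by (F1) and (F2). Let $B=B(x,r)$ with $r=|x-y|/4$. Then $[F]_{C^\alpha(2B)}\lesssim r^{-n}$, so (F3) and H\"older's inequality give
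$$|K(x,y)-\nabla\Gamma_y(x-y)|=|\nabla w(x)|\lesssim r^{-(n+1)/p}+r^{\alpha-n}\lesssim|x-y|^{\gamma-n}.$$
This estimate, the one with $x$ and $y$ exchanged, and \eqref{eqfrozen} prove (a).

For (b), consider the difference quotients $t^{-1}(\EE(x+te_j,\cdot)-\EE(x,\cdot))$. On compact subsets of $\{|y|<2\}\setminus\{x\}$ and for small $t$, they are $L_{A^*}$-harmonic and uniformly bounded, by (a). Their gradients are then locally uniformly bounded, by (F3). So their limit $e_j\cdot K(x,\cdot)$ is $L_{A^*}$-harmonic. The gradient bound follows from (a) and the last assertion of (F3), applied to $B(y,|x-y|/8)$.
\end{proof}

\section{Initial reductions via isolating balls}

Suppose, for a contradiction, that $\mu$ is totally irregular and $T_\mu$ is bounded in $L^2(\mu)$. Almost every point has a neighborhood of finite measure. After a restriction to a small open ball and a translation, $\mu$ is therefore finite and supported in $B(0,1/2)$. Further restrictions to sets of positive measure preserve the bound for $T_\mu$. By the differentiation theorem, they also preserve both densities almost everywhere.

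For some $k$, the set of points $x$ with $\sup_r\theta(x,r)\leq k$ and $\limsup_{r\to0}\theta(x,r)>1/k$ has positive $\mu$-measure. It has zero Lebesgue measure, because $\theta(x,r)/r$ has a finite limit as $r\to0$ for Lebesgue almost every $x$. Restricting $\mu$ to a compact subset, we may assume that $\supp\mu$ is Lebesgue null and that, for some $c_0,\tau>0$,
\begin{equation}\label{eqdens}
\theta(x,r)\leq c_0\ \text{ for all }x,r,\qquad
\limsup_{r\to0}\theta(x,r)>\tau\ \text{ for $\mu$-a.e.\ }x.
\end{equation}
From here on, implicit constants depend only on $n$, $A$, $c_0$, $\tau$ and the bound for $T_\mu$. In particular, \emph{they do not change when $\mu$ is restricted again}.

For a bounded Borel function $f$ and $x\in B(0,1)\setminus\supp(f\mu)$, define
$$Uf(x)=-\int K(y,x)f(y)\,d\mu(y).$$
By Lemma \ref{lemker}(b), the components of $Uf$ are $L_{A^*}$-harmonic off $\supp(f\mu)$. The same lemma shows that, for $B=B(z,r)\subset B(0,1)$ and $0<t<1$,
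\begin{equation}\label{eqosc}
\osc_{tB}U(f\chi_{B^c})\lesssim_t r\int_{B^c}\frac{|f(y)|\,d\mu(y)}{|y-z|^{n+1}}
\lesssim r\int_r^\infty\Bigl(\frac1{s^n}\int_{B(z,s)}|f|\,d\mu\Bigr)\frac{ds}{s^2}.
\end{equation}

We say that a ball $D\subset B(0,1)$ is \emph{$\ve$-isolating} for $\mu$ if $r(D)\leq\ve$, $\partial D\cap\supp\mu=\varnothing$, and
\begin{equation}\label{eqiso}
\sup_{\partial D}|U(f\chi_D)|\leq\ve\quad\text{and}\quad\osc_DU(f\chi_{D^c})\leq\ve
\qquad\text{whenever }|f|\leq1.
\end{equation}
Such a ball is also $\ve$-isolating for every restriction of $\mu$. The vanishing of the lower density is used only in the following lemma.

\begin{lemma}\label{lemiso}
There is a compact set $E$ with $\mu(E)>0$ which, for every $\ve>0$, is covered by finitely many disjoint balls that are $\ve$-isolating for $\mu|_E$.
\end{lemma}

\begin{proof}
It is enough to find, for each $\ve\leq1/4$, a compact set $F_\ve$ with $\mu(F_\ve^c)\leq\ve\|\mu\|$ that is covered by finitely many disjoint $\ve$-isolating balls for $\mu|_{F_\ve}$. We can then take $E=\bigcap_{k\geq1}F_{4^{-k}}$.

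Fix $t\in(1/2,1)$ with $t^n>1-\ve$, and let $0<\delta<\min(1,2^{-n}\tau)$. For $\mu$-a.e.\ $x\in\supp\mu$ there are arbitrarily small $R\leq\ve$ with $\theta(x,R)\leq\delta^{n+1}$. For such $R$ we have $\theta(x,s)\leq\delta$ when $\delta R\leq s\leq R$. Put $\rho_k=t^k\delta R$ for $k\geq0$. The sequence $\theta(x,\rho_k)$ cannot decrease forever: otherwise $\theta(x,s)\leq t^{-n}\delta<\tau$ for all $s\leq R$, contrary to \eqref{eqdens}. Let $r=\rho_k$, where $k$ is the first index with $\theta(x,\rho_{k+1})\geq\theta(x,\rho_k)$. Then $\theta(x,s)\leq2^n\delta$ for $r\leq s\leq R$, and $r\leq\delta R$. Thus $B=B(x,r)$ satisfies
\begin{equation}\label{eqgood}
\mu(tB)\geq t^n\mu(B),\qquad\theta(x,r)\lesssim\delta,\qquad
r\int_r^\infty\theta(x,s)\,\frac{ds}{s^2}\leq(2^n+c_0)\,\delta.
\end{equation}

By Vitali's theorem, some disjoint family of such balls $B_i$ covers $\mu$-almost every point. Since $\sum_i\mu(tB_i)\geq t^n\|\mu\|$, the set $F_\ve=\bigcup_{i\leq N}tB_i$ has the required measure if $N$ is large. It is covered by the disjoint balls $D_i=\frac{1+t}2B_i$, $i\leq N$. Observe that $\dist(\partial D_i,F_\ve)\geq\frac{1-t}2\,r(B_i)$ and $F_\ve\setminus D_i\subset B_i^c$. So for $|f|\leq\chi_{F_\ve}$, Lemma \ref{lemker}(a), \eqref{eqosc} and \eqref{eqgood} give
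$$\sup_{\partial D_i}|U(f\chi_{D_i})|+\osc_{D_i}U(f\chi_{D_i^c})\lesssim_t\delta.$$
It remains to take $\delta$ small enough.
\end{proof}

We replace $\mu$ by $\mu|_E$. Then, for every $\ve>0$, the support of $\mu$ is covered by finitely many disjoint $\ve$-isolating balls of positive measure. We call such a family an \emph{$\ve$-cover}. Every non-zero restriction of $\mu$ also has $\ve$-covers.

\section{Localization of $\mu$}

Fix $0<\lambda<1/4$. Our aim is to prove that $\tau\lesssim\lambda^{1/4}$, which is false for small $\lambda$.

By \eqref{eqdens}, we have $\int|x-y|^{\gamma-n}\,d\mu(y)\lesssim\diam(\supp\mu)^\gamma$ for all $x$. We restrict $\mu$ to a set of diameter so small that, by Lemma \ref{lemker}(a),
\begin{equation}\label{eqTU}
|T_\mu f-Uf|\leq\lambda^2\quad\text{in }B(0,1)\setminus\supp(f\mu),\quad\text{whenever }|f|\leq1.
\end{equation}

We also need an operator defined on the support. Let $S_\ve$ have kernel $\frac12(K(x,y)-K(y,x))\chi_{\{|x-y|>\ve\}}$. Its components are the antisymmetric parts of those of $T_{\mu,\ve}$, so the $S_\ve$ are uniformly bounded in $L^2(\mu)$. Along some sequence $\ve\to0$ they converge in the weak operator topology to a bounded operator $S$, and
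\begin{equation}\label{eqanti}
\int g\,Sf\,d\mu=-\int f\,Sg\,d\mu\quad\text{for all }f,g\in L^2(\mu).
\end{equation}
At distance greater than $\ve$ from $\supp(f\mu)$ we have $S_\ve f=\frac12(T_\mu f+Uf)$. Hence \eqref{eqTU} yields
\begin{equation}\label{eqSU}
|Sf-Uf|\leq\lambda^2/2\quad\text{$\mu$-a.e.\ off }\supp(f\mu),\quad\text{whenever }|f|\leq1.
\end{equation}

\begin{lemma}\label{lemloc}
There is a $\lambda^2$-isolating ball $Q$ with $\mu(Q)>0$ and
$$\int_Q|S\chi_Q|\,d\mu\leq3\lambda^2\mu(Q).$$
\end{lemma}

\begin{proof}
Let $\{D_i\}$ be an $\ve$-cover. For each $g\in L^1(\mu)$, the sum $\sum_i\int_{D_i}|g-\langle g\rangle_{D_i}|\,d\mu$ tends to $0$ with $\ve$. Indeed, this is clear for continuous $g$, and the sum is always at most $2\|g\|_{L^1(\mu)}$. Taking $g=S1$ and $\ve\leq\lambda^2$ small, we find a ball $Q=D_i$ with
$$\int_Q|S1-\langle S1\rangle_Q|\,d\mu\leq\lambda^2\mu(Q).$$
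By \eqref{eqanti}, $\langle S\chi_Q\rangle_Q=0$. Therefore
$$S\chi_Q=\bigl(S1-\langle S1\rangle_Q\bigr)-\bigl(S\chi_{Q^c}-\langle S\chi_{Q^c}\rangle_Q\bigr).$$
By \eqref{eqiso} and \eqref{eqSU}, the second bracket has modulus at most $2\lambda^2$ $\mu$-a.e.\ on $Q$.
\end{proof}

We make one last restriction, replacing $\mu$ by $\mu|_Q$ and $S$ by $f\mapsto\chi_QS(f\chi_Q)$. Properties \eqref{eqTU}--\eqref{eqSU} are preserved. Now $\supp\mu$ lies in the interior of $Q$, and
\begin{equation}\label{eqsmall}
\int|S1|\,d\mu\leq3\lambda^2\|\mu\|,\qquad\sup_{\partial Q}|Uf|\leq\lambda^2\ \text{ whenever }|f|\leq1.
\end{equation}
The heart of the proof is to pass from this smallness in mean to a pointwise bound.

\begin{proposition}\label{propmain}
For every unit vector $e$ there is a Borel function $b$, with $0\leq b\leq1$, such that
$$\int(1-b)\,d\mu\leq3\lambda\|\mu\|\qquad\text{and}\qquad e\cdot Ub\leq2\lambda\ \text{ in }Q\setminus\supp\mu.$$
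\end{proposition}

\section{Proof of Proposition \ref{propmain} and Theorem \ref{teoA} using a fixed point argument}

\subsection{A lemma on antisymmetric matrices}

Write $\mathbf 1=(1,\dots,1)\in\R^N$.

\begin{lemma}\label{lemmatrix}
Let $P$ be a real antisymmetric $N\times N$ matrix, and let $m_1,\dots,m_N>0$. There is $\beta\in[0,1]^N$ such that
$$(P\beta)_i\leq m_i\ \text{ whenever }\beta_i>0,\qquad\text{and}\qquad
\sum_im_i(1-\beta_i)\leq\sum_i|(P\mathbf 1)_i|.$$
\end{lemma}

\begin{proof}
Let $\pi(s)$ be the point of $[0,1]$ nearest to $s$. By Brouwer's theorem, there is $\beta\in[0,1]^N$ with $\beta_i=\pi\bigl(\beta_i+m_i-(P\beta)_i\bigr)$ for all $i$. If $(P\beta)_i>m_i$, this forces $\beta_i=0$, which is the first assertion. If $(P\beta)_i<m_i$, it forces $\beta_i=1$. Hence, as $P\beta\cdot\beta=0$,
\[
\sum_im_i(1-\beta_i)\leq P\beta\cdot(\mathbf 1-\beta)=-\beta\cdot P\mathbf 1\leq\sum_i|(P\mathbf 1)_i|.\qedhere
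\]
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Proposition \ref{propmain}]
Let $D_1,\dots,D_N$ be an $\ve$-cover, with $\ve\leq\lambda^2$ so small that these balls lie in the interior of $Q$. Set
$$P_{ij}=\int_{D_i}e\cdot S\chi_{D_j}\,d\mu,\qquad m_i=\lambda\,\mu(D_i).$$
The matrix $P$ is antisymmetric by \eqref{eqanti}. Take $\beta$ from Lemma \ref{lemmatrix}, and let $b_\ve=\sum_i\beta_i\chi_{D_i}$. Since $(P\mathbf 1)_i=\int_{D_i}e\cdot S1\,d\mu$, the lemma and \eqref{eqsmall} give
\begin{equation}\label{eqmass}
\int(1-b_\ve)\,d\mu\leq\frac1\lambda\int|S1|\,d\mu\leq3\lambda\|\mu\|.
\end{equation}

Suppose that $\beta_i>0$. As $P_{ii}=0$, the inequality $(P\beta)_i\leq m_i$ says that
$$\bigl\langle e\cdot S(b_\ve\chi_{D_i^c})\bigr\rangle_{D_i}\leq\lambda.$$
By \eqref{eqSU} and the second bound in \eqref{eqiso}, we get $e\cdot U(b_\ve\chi_{D_i^c})\leq\lambda+\lambda^2+\ve$ everywhere on $D_i$. Adding the first bound in \eqref{eqiso}, we obtain
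$$e\cdot Ub_\ve\leq\lambda+\lambda^2+2\ve\leq2\lambda\quad\text{on }\partial D_i.$$
By \eqref{eqsmall}, we also have $e\cdot Ub_\ve\leq2\lambda$ on $\partial Q$. So this inequality holds on the whole boundary of
$$G=\operatorname{int}Q\setminus\bigcup_{i:\,\beta_i>0}D_i.$$
The closure of $G$ does not meet $\supp(b_\ve\mu)$, and thus $e\cdot Ub_\ve$ is continuous and $L_{A^*}$-harmonic in a neighborhood of it. The weak maximum principle \cite[Theorem 8.1]{GT} gives $e\cdot Ub_\ve\leq2\lambda$ in $\overline G$. In particular,
\begin{equation}\label{eqoneside}
e\cdot Ub_\ve(x)\leq2\lambda\quad\text{if $x\in Q$ and }\dist(x,\supp\mu)>2\ve.
\end{equation}

Let $b$ be a weak limit of $b_\ve$ in $L^2(\mu)$ along a sequence $\ve\to0$, so that $0\leq b\leq1$. For fixed $x\in Q\setminus\supp\mu$, the function $K(\cdot,x)$ is bounded on $\supp\mu$. Hence \eqref{eqmass} and \eqref{eqoneside} pass to the limit.
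\end{proof}

\subsection{Contradiction}

Let $e$ range over the vectors $\pm e_1,\dots,\pm e_{n+1}$. Take the corresponding functions $b_e$ from Proposition \ref{propmain}, and put $f_e=1-b_e$. Then $e\cdot U1\leq2\lambda+|Uf_e|$ in $Q\setminus\supp\mu$ for each $e$. Together with \eqref{eqTU}, this gives
\begin{equation}\label{eqpoint}
|T_\mu1|\lesssim\lambda+\sum_e|Uf_e|
\end{equation}
in $Q\setminus\supp\mu$, and so Lebesgue almost everywhere in $Q$.

We have $\int f_e^2\,d\mu\leq\int f_e\,d\mu\leq3\lambda\|\mu\|$. As $M$ and $S$ are bounded in $L^2(\mu)$,
$$\int\sum_e\bigl(Mf_e+M(Sf_e)\bigr)^2\,d\mu\lesssim\lambda\|\mu\|.$$
So there is $z\in\supp\mu$ with $\limsup_{r\to0}\theta(z,r)>\tau$ and
\begin{equation}\label{eqmax}
Mf_e(z)+M(Sf_e)(z)\lesssim\lambda^{1/2}\quad\text{for all }e.
\end{equation}
Choose $B=B(z,r)$ with $4B\subset Q$ and $\mu(B)\geq\tau r^n$. We claim that
\begin{equation}\label{eqclaim}
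\int_{2B}|Uf_e|\,dx\lesssim\lambda^{1/4}r^{n+1}\quad\text{for all }e.
\end{equation}

To see this, split $f_e=g+h$, with $g=f_e\chi_{4B}$. By \eqref{eqmax} and \eqref{eqdens},
\begin{equation}\label{eqgrowth}
\int_{B(z,s)}f_e\,d\mu\lesssim\lambda^{1/2}s^n\quad\text{for all }s>0.
\end{equation}
The size estimate for $K$ and Fubini's theorem then give
$$\int_{2B}|Ug|\,dx\lesssim r\int g\,d\mu\lesssim\lambda^{1/2}r^{n+1}.$$
Next, \eqref{eqosc} and \eqref{eqgrowth} show that $\osc_{2B}Uh\lesssim\lambda^{1/2}$. Also,
$$\|Sg\|_{L^2(\mu)}^2\lesssim\int g\,d\mu\lesssim\lambda^{1/2}r^n\lesssim\lambda^{1/2}\mu(B).$$
Using \eqref{eqSU}, the identity $Sh=Sf_e-Sg$ and \eqref{eqmax}, we deduce that
$$\sup_{2B}|Uh|\leq\osc_{2B}Uh+\langle|Uh|\rangle_B
\lesssim\lambda^{1/2}+\langle|Sf_e|\rangle_B+\langle|Sg|^2\rangle_B^{1/2}\lesssim\lambda^{1/4}.$$
This proves \eqref{eqclaim}.

Finally, take a smooth function $\vphi$ with $\chi_B\leq\vphi\leq\chi_{2B}$ and $|\nabla\vphi|\lesssim1/r$. Integrating \eqref{eqflux} with respect to $\mu$, and then using \eqref{eqpoint} and \eqref{eqclaim}, we get
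$$\tau r^n\leq\int\vphi\,d\mu=\int A\,T_\mu1\cdot\nabla\vphi\,dx
\lesssim\frac1r\int_{2B}|T_\mu1|\,dx\lesssim\lambda^{1/4}r^n.$$
Neither $\tau$ nor the implicit constant depends on $\lambda$, so this is impossible when $\lambda$ is small. Theorem \ref{teoA} is proved. \qed

\end{document}
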